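\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exe}[teo]{Example}
\newtheorem{exes}[teo]{Examples}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\jon}{\mathrm{Jon}(\mathbb P^2)}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Castelnuovo's theorem by the last adjoint]
{Castelnuovo's theorem on fixed curves\\ by the last adjoint system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc, Pan and Vust, refining a theorem of Castelnuovo, classified the groups
of plane Cremona transformations that fix pointwise a curve $C$ of genus $>1$.
We give a short proof of their full classification by applying Riemann--Roch to
the last non-empty system $|mK+C|$. The proof uses no elliptic fibration, no
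Mori theory and no prior classification of transformations of finite order.

\smallskip
\noindent{\sc Keywords.} Cremona group, inertia group of a curve, adjoints of
higher index, del Pezzo surfaces.

\smallskip
\noindent{\sc R\'esum\'e.} Le dernier syst\`eme $|mK+C|$ non vide fournit une
preuve courte de la classification, due \`a Blanc, Pan et Vust, des groupes
d'inertie des courbes planes de genre $>1$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. The birational self-maps of $\PP^2$ are called Cremona
transformations. Those that permute the lines through some point are the
de Jonqui\`eres transformations. For a given point they form a group $\jon$,
which is well defined up to conjugacy. A transformation \emph{fixes} an
irreducible curve if it is the identity on a dense open subset of that curve.
Genus means geometric genus.

Castelnuovo \cite{Cas} showed that a Cremona transformation fixing a curve of
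genus $>1$ has order $2$, $3$ or $4$, unless it is conjugate to a
de Jonqui\`eres transformation. Blanc, Pan and Vust \cite{BPV} sharpened this to
Theorems \ref{teo1} and \ref{teo2} below. This note gives a simpler proof of
both.

\begin{teo}\label{teo1}
Let $\sigma\neq\id$ be a Cremona transformation fixing an irreducible curve of
genus $>1$. If $\sigma$ is conjugate to a de Jonqui\`eres transformation, its
order is $2$ or infinite. Otherwise its order is $2$ or $3$.
\end{teo}

The second theorem refers to the following examples. An automorphism of a
rational surface is regarded as a Cremona transformation, defined up to
conjugacy, and $F_i$ denotes a form of degree $i$.

\begin{exes}\label{exinv}
a) A del Pezzo surface of degree $2$, the blow-up of seven points in general
position, is a smooth surface $w^2=F_4(x,y,z)$ in $\PP(1,1,1,2)$. Its
\emph{Geiser involution} is $w\mapsto -w$.

b) A del Pezzo surface of degree $1$, the blow-up of eight points in general
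position, is a smooth surface $w^2=z^3+F_4(x,y)z+F_6(x,y)$ in $\PP(1,1,2,3)$.
Its \emph{Bertini involution} is $w\mapsto -w$.
\end{exes}

\begin{exe}\label{exthree}
When $F_4=0$, the surface in b) also has the automorphism
$z\mapsto e^{2\pi i/3}z$, of order $3$.
\end{exe}

\begin{exe}\label{exjon}
For a squarefree $h\in\C[x]$ of degree $2g+2$, the maps
\[
(x,y)\mapsto\Bigl(x,\frac{a_1y+ha_2}{a_2y+a_1}\Bigr),
\qquad a_1,a_2\in\C(x)\ \text{not both zero},
\]
form an abelian subgroup $J_h\simeq\C(x)(\sqrt h)^*/\C(x)^*$ of $\jon$. They fix
the curve $y^2=h(x)$. The map with $a_1=0$ is a \emph{de Jonqui\`eres
involution}.
\end{exe}

\begin{teo}\label{teo2}
Let $M\neq\{\id\}$ be a group of Cremona transformations, all fixing the same
irreducible curve $C$ of genus $g>1$. Up to conjugacy, one of the following
holds:
\begin{enumerate}
\item $M$ is a subgroup of some $J_h$, and $C$ is the curve $y^2=h(x)$;
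\item $M$ has order $2$ and is generated by a Geiser or a Bertini involution;
\item $M$ has order $3$ and is generated by a map of Example \ref{exthree}.
\end{enumerate}
Thus $M$ is always abelian. If it is infinite, then it is conjugate to a
subgroup of $\jon$ and $C$ is hyperelliptic.
\end{teo}

The proof in \cite{BPV}, like Castelnuovo's, forms the adjoint of $C$, then the
adjoint of a general member of that system, and so on. At each step it removes
fixed components and passes to an irreducible system. It arrives at a rational
or elliptic fibration. In the elliptic case the orders $4$ and $6$ have to be
excluded. Both the exclusion of order $4$ and the final list of conjugacy
classes rely on the classification of transformations of prime order
\cite{BayBea,Fer}, which is proved by making the action biregular and applying
equivariant Mori theory.

We use instead the last non-empty system $|mK+C|$. If it moves, it gives an
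invariant pencil of \emph{rational} curves. If it does not, Riemann--Roch shows
that its only member can be blown down, so that $C\sim-mK$. In that case the
preceding system $|(m-1)K+C|$ is anticanonical and $M$ acts trivially on it, so
$M$ can be read off from the equation of the surface. Finite and infinite groups
are treated together. Beyond the basic theory of surfaces, we quote only the
equations of anticanonical models (Theorem \ref{dp}), a statement that involves
neither $M$ nor $C$.

The ingredients have a long history. The systems $|mK+C|$ go back to Castelnuovo
and Enriques, who used them to study double planes \cite{CE}, and their
birational invariance is classical (see \cite{KuMu}). The closest work on this
side is that of Calabri and Ciliberto \cite{CC}. They classify curves on
rational surfaces, with no group present, by the last non-empty system. The
contractions in Proposition \ref{dich} are those of \cite[\S4]{CC}, and lead to
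what is called there the del Pezzo case. The action of a birational map on
$2$-forms with poles on an invariant curve is used in \cite{DJS}. From
\cite{BPV} we take the principle that $M$ acts trivially on an invariant system
with no member containing $C$, which is applied there also to $|-K|$ on a
del Pezzo surface, and the computation that identifies $J_h$. Our contribution
is to apply this principle to the last two systems $|aK+C|$ and to observe that
this yields the whole classification.

\section{Adjoint systems}

Let $M$ and $C$ be as in Theorem \ref{teo2}. A \emph{model} is a smooth
projective surface $X$ with a birational map $X\dashrightarrow\PP^2$. We use
this map to identify rational functions and forms on $X$ with those on $\PP^2$.
Birational maps of smooth surfaces contract only rational curves. So $C$ has a
strict transform on every model, which we still call $C$, and $M$ acts on $X$ by
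birational maps fixing $C$. Let $\mu(X)\geq1$ be the largest multiplicity of a
point of $C\subset X$, and write $K=K_X$.

Since $X$ is rational, $\chi(\mathcal O_X)=1$ and $H^0(aK)=0$ for all $a\geq1$.
For an effective divisor $D\neq0$ we have $h^0(-D)=h^0(K-D)=0$, so
Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
h^0(K+D)\geq 1+\tfrac12(D^2+K\cdot D)=p_a(D),
\qquad
h^0(D)\geq 1+\tfrac12(D^2-K\cdot D).
\end{equation}

For integers $a\geq b\geq0$, we view $H^0(X,aK+bC)$ as the space of rational
forms $f\,(dx\wedge dy)^{\otimes a}$ that are regular on $X\setminus C$ and have
a pole of order at most $b$ along $C$.

\begin{lem}\label{inv}
The space $H^0(X,aK+bC)$ is the same for all models with $b\,\mu(X)\leq a$. This
space, denoted $V(a,b)$, is stable under $M$.
\end{lem}

\begin{proof}
Let $\pi:X'\to X$ be the blow-up of a point where $C$ has multiplicity $e\geq0$,
with exceptional curve $E$. Then $\mu(X')\leq\mu(X)$ and
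\[
aK_{X'}+bC=\pi^*(aK_X+bC)+(a-be)E .
\]
As $a-be\geq0$, the space of sections does not change. Any two models are
dominated by a third through sequences of blow-ups, which proves the first
claim. For the second, apply the first to the models
$\varphi:X\dashrightarrow\PP^2$ and $\sigma\varphi:X\dashrightarrow\PP^2$, where
$\sigma\in M$. Both define the same curve $C\subset X$.
\end{proof}

\begin{lem}\label{scalar}
For $a\geq1$, each $\sigma\in M$ acts on $V(a,1)$ by a scalar.
\end{lem}

\begin{proof}
We may assume $V(a,1)\neq0$. Since $H^0(aK)=0$, every non-zero element of
$V(a,1)$ has a pole of order exactly $1$ along $C$. Choose an eigenvector $t$,
with $\sigma^*t=\lambda t$. For $s\in V(a,1)$, the function $f=s/t$ has no pole
along $C$, and $\sigma^*f-f$ vanishes on $C$ because $\sigma$ fixes $C$. Hence
the element $\sigma^*s-\lambda s=\lambda(\sigma^*f-f)\,t$ of $V(a,1)$ has no
pole along $C$, so it is zero.
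\end{proof}

\begin{pro}\label{dich}
Either $M$ is conjugate to a subgroup of $\jon$, or there are a model $X$ and an
integer $m>\mu(X)$ such that $C\sim-mK_X$.
\end{pro}

\begin{proof}
Start with a blow-up $X\to\PP^2$ on which $C$ is smooth. By \eqref{RR},
$\dim V(1,1)\geq g\geq2$. On the other hand
$V(a,1)\subset H^0(\PP^2,aK_{\PP^2}+C)$, which is zero when $3a>\deg C$. Let
$m\geq1$ be the largest integer such that $V(m,1)\neq0$.

\smallskip
\emph{Suppose that $\dim V(m,1)\geq2$.} Take independent $s,t\in V(m,1)$. By
Lemma \ref{scalar}, the non-constant function $f=s/t$ is $M$-invariant. After
further blow-ups, $f:X\to\PP^1$ is a morphism. Let $\Gamma$ be an irreducible
component of a general fibre $f^{-1}(c)$. It is contained in the divisor
$D\in|mK+C|$ defined by $s-ct=(f-c)t$, so
\[
p_a(\Gamma)\leq h^0(K+\Gamma)\leq h^0(K+D)=\dim V(m+1,1)=0 .
\]
The Stein factorization $X\to B$ of $f$ therefore has general fibre $\PP^1$, and
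$B\simeq\PP^1$ because $X$ is rational. The group $M$ preserves this fibration,
since $\C(B)$ is the algebraic closure of $\C(f)$ in $\C(X)$. By the
Noether--Enriques theorem \cite[Thm.~III.4]{Bea}, a fibration over a curve $B$
with general fibre $\PP^1$ is birational over $B$ to $B\times\PP^1$. So $M$ is
conjugate to a subgroup of $\jon$.

\smallskip
\emph{Suppose that $\dim V(m,1)=1$.} Then $m\geq2$, so there are models with
$\mu(X)<m$. Among them choose one with the smallest Picard number. By Lemma
\ref{inv}, the system $|mK+C|$ on $X$ has a single member $D$, and
$h^0(K+D)=0$. We must show that $D=0$.

If $D\neq0$, adding the two inequalities \eqref{RR} gives $1\geq2+D^2$. Hence
some irreducible component $E$ of $D$ has $D\cdot E<0$, and so $E^2<0$. We have
$E\neq C$, because $|D-C|=|mK|$ is empty. Thus
\[
0\leq C\cdot E<-mK\cdot E .
\]
Since $E^2$ and $K\cdot E$ are both negative, $E$ is a $(-1)$-curve, and the
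inequality reads $C\cdot E<m$. Contract $E$. The image of $C$ has multiplicity
$C\cdot E$ at the image of $E$, and its other multiplicities are unchanged. The
new model still has $\mu<m$, which contradicts the choice of $X$.
\end{proof}

\section{Proof of Castelnuovo's theorem}

We take the two cases of Proposition \ref{dich} in turn.

\begin{lem}\label{jonq}
If $M$ is conjugate to a subgroup of $\jon$, then case {\rm(1)} of Theorem
\ref{teo2} holds. The only non-trivial element of finite order in $J_h$ is the
de Jonqui\`eres involution.
\end{lem}

\begin{proof}
We may assume that $M$ permutes the lines $x=\text{const}$ of the $(x,y)$-plane.
Since $C$ is not rational, it dominates the $x$-line. So $M$ acts trivially on
that line, that is, $M\subset\pgl(2,\C(x))$. A map $y\mapsto(py+q)/(ry+s)$
fixes $C$ exactly when
\[
ry^2+(s-p)y-q=0\quad\text{on } C .
\]
For a map other than the identity this equation is non-trivial. As $C$ is not
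rational, $y|_C$ therefore has degree exactly $2$ over $\C(x)$. Choose the
coordinate $x$ so that this double cover is unramified over $\infty$. After
completing the square and rescaling $y$ by an element of $\C(x)^*$, the equation
of $C$ is $y^2=h(x)$ with $h$ a squarefree polynomial, of degree $2g+2$ by the
Hurwitz formula. The condition above now says that $s=p$ and $q=hr$, so
$M\subset J_h$.

The matrix of an element of $J_h$ has eigenvalues $a_1\pm a_2\sqrt h$. If the
element has finite order, their ratio $\zeta$ is a root of unity, so
$\zeta\in\C$. From $a_1+a_2\sqrt h=\zeta(a_1-a_2\sqrt h)$ we get
$(1-\zeta)a_1=(1+\zeta)a_2=0$. Hence $a_1=0$ or $a_2=0$.
\end{proof}

For the second case we recall the standard description of anticanonical models
(\cite{Dem}, \cite[\S4]{HW}; see also \cite[\S8.3]{Dol}).

\begin{teo}\label{dp}
Let $X$ be a smooth projective rational surface with $-K$ nef and $K^2>0$. Put
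$R_j=H^0(X,-jK)$, $R=\bigoplus_{j\geq0}R_j$ and $S=\operatorname{Proj}R$. The
natural map $X\to S$ is a birational morphism onto a normal surface, and it
contracts exactly the curves $E$ with $K\cdot E=0$. Moreover:
\begin{itemize}
\item if $K^2\geq3$, then $R$ is generated by $R_1$;
\item if $K^2=2$, then $R=\C[x,y,z,w]/(w^2-F_4(x,y,z))$, with weights $1,1,1,2$;
\item if $K^2=1$, then $R=\C[x,y,z,w]/(w^2-z^3-F_4(x,y)z-F_6(x,y))$, with
weights $1,1,2,3$.
\end{itemize}
\end{teo}

\begin{lem}\label{delp}
If $C\sim-mK$ on a model $X$ with $m>\mu(X)$, then case {\rm(2)} or {\rm(3)} of
Theorem \ref{teo2} holds.
\end{lem}

\begin{proof}
By adjunction, $m(m-1)K^2=2p_a(C)-2>0$. So $K^2>0$ and $C^2>0$. The irreducible
curve $C$ is then nef, hence so is $-K$, and Theorem \ref{dp} applies. Since
$-K\sim(m-1)K+C$ and $\mu(X)\leq m-1$, Lemma \ref{inv} gives
\[
R\simeq\bigoplus_{j\geq0}V\bigl(j(m-1),\,j\bigr),
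\]
and $M$ acts on this graded ring. By Lemma \ref{scalar}, each $\sigma\in M$ acts
on $R_1$ by a scalar $\lambda$. We divide its action on $R_j$ by $\lambda^j$.
This does not affect quotients of elements of equal degree, which make up
$\C(X)$. Now $M$ acts faithfully on $R$ and trivially on $R_1$. In particular
$K^2\leq2$. We claim:
\begin{itemize}
\item[$(*)$] \emph{if $u\in\{z,w\}$ and $\sigma^*u=\zeta u$ for some
$\sigma\in M$ and some constant $\zeta\neq1$, then the divisor of $u$ on $X$ is
$C$.}
\end{itemize}
Indeed, the section $x\in R_1$ does not vanish along $C$, because
$-K-C\sim(m-1)K$ has no non-zero section. The function $u/x^{\deg u}$ is
multiplied by $\zeta$ under $\sigma$, while its restriction to $C$ is unchanged.
So $u$ vanishes on $C$, and is divisible in $R$ by the element of $R_m$ defining
$C$. But $u$ is not a product of two elements of positive degree, since $R$
agrees with the polynomial ring in degrees $\leq\deg u$. This proves $(*)$.

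\smallskip
\emph{Let $K^2=2$.} Then $M$ fixes $x,y,z$, hence also $w^2$. So $M$ is
generated by $w\mapsto-w$.

\smallskip
\emph{Let $K^2=1$.} An element of $M$ fixes $x,y$ and has the form
\[
z\mapsto\alpha z+P_2,\qquad w\mapsto\beta w+P_1z+P_3,
\]
where $\alpha,\beta\in\C^*$ and $P_i$ is a form of degree $i$ in $x,y$. This
substitution must multiply $w^2-z^3-F_4z-F_6$ by a constant, namely $\beta^2$.
The terms linear in $w$ give $P_1=P_3=0$, and then the terms in $z^2$ give
$P_2=0$. The terms in $z^3$ and $z$ give
\[
\alpha^3=\beta^2,\qquad \alpha F_4=\beta^2F_4 .
\]
As $z$ and $w$ have different degrees, they cannot both have divisor $C$. By
$(*)$, either $\alpha=1$ for all elements of $M$, or $\beta=1$ for all of them.
In the first case $M$ is generated by $w\mapsto-w$. In the second, $M$ is
generated by $z\mapsto e^{2\pi i/3}z$ and $F_4=0$.

\smallskip
It remains to see that $S$ is a smooth del Pezzo surface. In all three cases let
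$u$ be the variable moved by $M$, and let $n=|M|$. The equation of $S$ expresses
$u^n$ as a polynomial in the other variables, so the affine cone over $S$ is
smooth where $u\neq0$. At each point of the cone other than the vertex, the
weights of the non-zero coordinates have greatest common divisor $1$, so $\C^*$
acts freely there. Hence $S$ is smooth where $u\neq0$. By $(*)$, the locus $u=0$
in $S$ is the image of $C$. A curve $E$ contracted by $X\to S$ has
$C\cdot E=0<C^2$, so it is disjoint from $C$. Since $S$ is normal, $X\to S$ is
an isomorphism near $C$. Thus $S$ is smooth everywhere. The morphism $X\to S$
contracts no $(-1)$-curve, so it is an isomorphism and $-K$ is ample.
\end{proof}

\begin{proof}[Proof of Theorems \ref{teo2} and \ref{teo1}]
Theorem \ref{teo2} follows from Proposition \ref{dich} and Lemmas \ref{jonq} and
\ref{delp}. For Theorem \ref{teo1}, take $M=\langle\sigma\rangle$. If $\sigma$
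is conjugate to a de Jonqui\`eres transformation, its order is $2$ or infinite
by Lemma \ref{jonq}. If not, case (2) or (3) of Theorem \ref{teo2} holds.
\end{proof}

\section{Final remarks}

\begin{rem}
The proof also identifies the fixed curve. In Lemma \ref{delp}, the curve $C$ is
smooth, being fixed by a non-trivial automorphism of finite order of a smooth
surface. So $2g-2=m(m-1)K^2$, and $m=\deg u$ by $(*)$. The triple $(K^2,m,g)$ is
therefore $(2,2,3)$ for a Geiser involution, $(1,3,4)$ for a Bertini involution,
and $(1,2,2)$ for Example \ref{exthree}.
\end{rem}

\begin{rem}
Most of the argument needs only that $C$ is not rational. The full hypothesis
$g>1$ is used twice: to get $m\geq2$ in the second half of the proof of
Proposition \ref{dich}, and to get $K^2>0$ in Lemma \ref{delp}. For a smooth
plane cubic we have $C\sim-K$ and $m=1$, so there is no preceding adjoint to
which Lemma \ref{scalar} could be applied. Theorem \ref{teo2} does fail for this
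curve: the group of all transformations fixing it is not abelian
\cite[Prop.~4.1]{BPV}.
\end{rem}

\end{document}
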